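\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,cmll,stmaryrd,proof,enumerate}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}

\newcommand{\SLL}{{\tt SLL}}
\newcommand{\ELL}{{\tt ELL}}
\newcommand{\LLL}{{\tt LLL}}
\newcommand{\MELL}{{\tt MELL}}
\newcommand{\pg}{\mathsection}
\newcommand{\T}{{\mathcal T}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Nat}{{\mathbb N}}
\newcommand{\W}{{\tt W}}
\newcommand{\sz}{{\tt s}}
\newcommand{\In}{{\tt in}}
\newcommand{\Out}{{\tt out}}
\newcommand{\To}{\Rightarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{The decision problem for multiplicative light logics with type fixpoints}
\author{Claude}
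\date{Autonomous unpublished manuscript}

\begin{abstract}
Light logics bound the cost of cut elimination through the shape of proofs, so they tolerate unrestricted type fixpoints, which are often added in order to program with recursive data. We settle the decision problem for the propositional multiplicative fragments of the three main light logics, extended with such fixpoints and with non-logical axioms.

Soft and Elementary Linear Logic are decidable in the presence of arbitrary fixpoints and axioms. Light Linear Logic is decidable as long as the paragraph modality occurs in none of them, while a single fixpoint, or a finite set of axioms, can make it undecidable. The positive results use the recent decidability of Multiplicative Exponential Linear Logic.
\end{abstract}

\maketitle

\section{Introduction}
Restricting the exponential rules of Linear Logic \cite{Girard87} is a well established way of bounding the complexity of programs by logical means. Light Linear Logic (\LLL) \cite{Girard98} and Soft Linear Logic (\SLL) \cite{Lafont04} capture polynomial time, and Elementary Linear Logic (\ELL) \cite{Girard98} captures elementary time. The most basic algorithmic question about these systems is whether provability, that is, type inhabitation, is decidable. We study it in the presence of:
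\begin{itemize}
\item \emph{type fixpoints}, with no positivity condition. They preserve the complexity bounds, and they play an essential part in several characterizations of complexity classes \cite{BaillotMogbil04,DalLagoBaillot06,Baillot15};
\item \emph{non-logical axioms}, which turn the question into the deducibility problem.
\end{itemize}

Earlier answers concern the affine variants, where every formula can be weakened. Terui proved that propositional Light Affine Logic is decidable \cite{Terui02}. Dal Lago and Martini did the same for Elementary Affine Logic \cite{DalLagoMartini04}, which Tanaka later showed to be {\sc Tower}-complete \cite{Tanaka23}. Without free weakening the additive connectives make Linear Logic undecidable \cite{LMSS92}, so the natural setting is the multiplicative one. There the question is at least as hard as reachability for branching vector addition systems, which is equivalent to provability in Multiplicative Exponential Linear Logic (\MELL) \cite{dGGS04}. This problem was open until Bizi\`ere, Leroux and Sutre proved it decidable in 2026 \cite{BLS26}.

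Their theorem does not by itself answer our question. Read from the conclusion to the premise, the promotion of \MELL\ leaves its context unchanged, and only the set of formulae in that context matters. The promotion of \SLL\ and the paragraph rule of \LLL\ instead remove one modality from every formula at once, and multiplicities do matter. In terms of counters these rules are transfers, and reachability with transfers is undecidable in general \cite{DFS98}. Moreover, with fixpoints or axioms, the modal depth of the goal no longer bounds the number of transfers along a branch.

We prove that \SLL\ and \ELL\ are nevertheless decidable with any finite set of fixpoints and axioms. The reason is that all the formulae they transfer can be weakened. Thus finitely many conclusions of promotions generate all the others, and we show how to compute them. The paragraph $\pg$ of \LLL\ transfers formulae that cannot be weakened. We prove that \LLL\ is decidable if $\pg$ occurs in the goal only, and that it is undecidable for one fixed fixpoint equation containing $\pg$. So the two logics of polynomial time fall on opposite sides.

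Section~\ref{sec:systems} presents the logics and proves cut elimination. Section~\ref{sec:multiset} relates provability to a simple kind of counter system. Sections~\ref{sec:dec} and~\ref{sec:undec} contain the decidability and undecidability theorems, which Section~\ref{sec:int} carries over to the intuitionistic systems. Section~\ref{sec:concl} discusses the origin of the techniques and the limits of the results.

\section{Light logics with fixpoints and axioms}\label{sec:systems}
We give the three logics a common sequent calculus, and we check that fixpoints and axioms do not obstruct cut elimination.

\begin{definition}\
\begin{enumerate}[(1)]
\item \emph{Formulae} are generated from atoms $a$ by
\[A::= a\mid a^\perp\mid 1\mid\bot\mid A\otimes A\mid A\parr A\mid \oc A\mid \wn A\mid \pg A,\]
where $\pg$ is available in \LLL\ only. Negation is defined by the De Morgan laws, with $(\pg A)^\perp=\pg(A^\perp)$. A \emph{sequent} is a finite multiset of formulae.
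\item A \emph{theory} $\T$ consists of finitely many \emph{definitions} $a:=F_a$, for distinct atoms $a$, and of a finite set of formulae, its \emph{hypotheses}. The formula $F_a$ is arbitrary; in particular it may contain $a$ and $a^\perp$. We put $F_{a^\perp}=(F_a)^\perp$.
\item The rules of \SLL, \ELL\ and \LLL\ over $\T$ are those of Table~\ref{tab:rules}, where $\alpha$ is a defined atom or its negation and $H$ is a hypothesis.
\end{enumerate}
\end{definition}

\begin{notation}
Multiset union is written with a comma in sequents and with $+$ elsewhere. The empty multiset is $0$, the union of $n$ copies of $\Gamma$ is $n\Gamma$, and $\Nat^J$ is the set of finite multisets over $J$. The multisets $\wn\Gamma$ and $\pg\Gamma$ are obtained by prefixing every element of $\Gamma$.
\end{notation}

\begin{table}
\centering
\fbox{\begin{minipage}{11.5cm}
Common rules:
\[\infer[(ax)]{\vdash A,A^\perp}{}\qquad
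\infer[(cut)]{\vdash\Gamma,\Delta}{\vdash\Gamma,A&\vdash A^\perp,\Delta}\qquad
\infer[(1)]{\vdash 1}{}\]
\[\infer[(\bot)]{\vdash\Gamma,\bot}{\vdash\Gamma}\qquad
\infer[(\otimes)]{\vdash\Gamma,\Delta,A\otimes B}{\vdash\Gamma,A&\vdash\Delta,B}\qquad
\infer[(\parr)]{\vdash\Gamma,A\parr B}{\vdash\Gamma,A,B}\]
\[\infer[(\mathit{def})]{\vdash\Gamma,\alpha}{\vdash\Gamma,F_\alpha}\qquad
\infer[(hyp)]{\vdash\Gamma}{\vdash\Gamma,H^\perp}\]
Modal rules:
\[\infer[(\oc)]{\vdash\wn\Gamma,\oc A}{\vdash\Gamma,A}\qquad
\infer[(\pg)]{\vdash\wn\Gamma,\pg\Delta}{\vdash\Gamma,\Delta}\]
\[\infer[(m)]{\vdash\Gamma,\wn A}{\vdash\Gamma,nA&(n\geq0)}\qquad
\infer[(w)]{\vdash\Gamma,\wn A}{\vdash\Gamma}\qquad
\infer[(c)]{\vdash\Gamma,\wn A}{\vdash\Gamma,\wn A,\wn A}\]
\SLL\ has $(\oc)$ and $(m)$. \ELL\ has $(\oc)$, $(w)$ and $(c)$.\\
\LLL\ has $(\pg)$, $(w)$, $(c)$, and $(\oc)$ with at most one formula in $\Gamma$.
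\end{minipage}}
\caption{The multiplicative light logics over a theory.\label{tab:rules}}
\end{table}

In the presence of $(cut)$, rule $(hyp)$ is equivalent to the axiom $\vdash H$, and $(\mathit{def})$ makes $a$ equivalent to $F_a$. Rule $(w)$ is available in \SLL\ too, as the case $n=0$ of $(m)$. We call $(\oc)$ and $(\pg)$ the \emph{box rules}. All the formulae in the conclusion of a box rule or of $(ax)$ are \emph{principal}. Rules $(hyp)$ and $(cut)$ have no principal formula, and in the other rules the principal formula is the one displayed in the conclusion.

\begin{example}
The sequent $\vdash\wn a^\perp,\wn a^\perp,\oc(a\otimes a)$ is provable in \SLL\ over the empty theory. By inspection, $\vdash\wn a^\perp,\oc(a\otimes a)$ has no cut-free proof. So the context of a soft promotion cannot be treated as a set.
\end{example}

Since $(\mathit{def})$ may replace a formula by a larger one, cuts cannot be eliminated by induction on formulae. We use instead Lafont's weight for \SLL\ \cite{Lafont04}, and Girard's induction on the depth for the other two logics \cite{Girard98}.

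\begin{definition}
Let $\pi$ be a cut-free proof.
\begin{enumerate}[(1)]
\item Its \emph{rank} is the least $r\geq1$ such that $n\leq r$ in all its instances of $(m)$.
\item For $r\geq 1$, its \emph{weight} $\W_r(\pi)$ is defined by induction. If $w$ is the total weight of the immediate subproofs, then $\W_r(\pi)$ is $w$ when the last rule is $(m)$, $rw+1$ when it is $(\oc)$, and $w+1$ otherwise.
\item Its \emph{depth} is the maximal number of box rules on a branch.
\item Its \emph{size} $\sz(\pi)$ is the number of instances of rules, other than $(w)$ and $(c)$, which do not lie strictly above a box rule.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:soft}
Let $\pi$ and $\sigma$ be cut-free \SLL\ proofs of $\vdash\Gamma,A$ and $\vdash A^\perp,\Delta$, of rank at most $r$. Then $\vdash\Gamma,\Delta$ has a cut-free proof of rank at most $r$ and weight at most $\W_r(\pi)+\W_r(\sigma)$.
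\end{lemma}
\begin{proof}
We use induction on $\W_r(\pi)+\W_r(\sigma)$, and then on the total number of rules. If one proof is an instance of $(ax)$, take the other one. If the cut formula is not principal in the last rule of one proof, that rule is not a box rule. Apply the induction hypothesis to the premise containing the cut formula, and then apply the rule again.

Otherwise both cut formulae are principal. For $(1)$ against $(\bot)$, take the premise of $(\bot)$. For $(\mathit{def})$ against $(\mathit{def})$, apply the induction hypothesis to the premises. For $(\otimes)$ against $(\parr)$, apply it twice. The second application is allowed because, by the bound on the result of the first, the weights involved add up to at most $\W_r(\pi)+\W_r(\sigma)-2$.

Up to symmetry, there remains the case where $\pi$ derives $\vdash\wn\Theta,\oc B$ from a proof $\pi'$ of $\vdash\Theta,B$. Let $\sigma'$ be the immediate subproof of $\sigma$. If $\sigma$ ends with $(\oc)$, apply the induction hypothesis to $\pi'$ and $\sigma'$, followed by $(\oc)$. The resulting weight is at most $r(\W_r(\pi')+\W_r(\sigma'))+1$. If $\sigma$ ends with $(m)$, then $\sigma'$ proves $\vdash nB^\perp,\Delta$ with $n\leq r$, and
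\[\W_r(\sigma')+n\W_r(\pi')<\W_r(\sigma)+\W_r(\pi).\]
So $n$ applications of the induction hypothesis give a proof of $\vdash n\Theta,\Delta$ whose weight is at most the left-hand side. One instance of $(m)$ for each element of $\Theta$ yields $\vdash\wn\Theta,\Delta$ with the same weight.
\end{proof}

\begin{lemma}\label{lem:elem}
Let $\pi$ and $\sigma$ be cut-free proofs of $\vdash\Gamma,A$ and $\vdash A^\perp,\Delta$, both in \ELL\ or both in \LLL, of depth at most $k$. Then $\vdash\Gamma,\Delta$ has a cut-free proof of depth at most $k$ and size at most $\sz(\pi)+\sz(\sigma)$.
\end{lemma}
\begin{proof}
We use induction on $k$, then on $\sz(\pi)+\sz(\sigma)$, then on the total number of rules. The cases in the first two paragraphs of the previous proof are treated in the same way, with the size in place of the weight. For $(\pg)$ against $(\pg)$, the premises have depth less than $k$. We compose them by induction and apply $(\pg)$, obtaining a proof of size $1$.

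Up to symmetry, there remains the case where $\pi$ derives $\vdash\wn\Theta,\oc B$ from a proof $\pi'$ of $\vdash\Theta,B$. We claim that every cut-free proof $\tau$ of $\vdash n\wn B^\perp,\Lambda$ of depth at most $k$ can be turned into a cut-free proof of $\vdash n\wn\Theta,\Lambda$ of depth at most $k$ and size at most $\sz(\tau)$. The case $\tau=\sigma$, $n=1$ gives the result.

The claim is proved by induction on $\tau$, and is trivial for $n=0$. If $\tau$ is an instance of $(ax)$, take $\pi$. If none of the $n$ occurrences is principal in the last rule, transform the premises and apply the rule again. If one of them is principal in $(w)$ or $(c)$, transform the premise, which contains $n-1$ or $n+1$ such occurrences, and apply the same rule to each element of $\wn\Theta$. If $\tau$ ends with a box rule, its premise contains $nB^\perp$ and has a proof of depth less than $k$. By the induction on $k$ we can compose this proof $n$ times with $\pi'$, and then apply the box rule again. For rule $(\oc)$ of \LLL\ we have $n=1$ and at most one formula in $\Theta$, so the side condition still holds.
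\end{proof}

\begin{theorem}[Cut elimination]\label{th:cut}
In each of the three logics and over any theory, every provable sequent has a cut-free proof.
\end{theorem}
\begin{proof}
Remove the topmost cuts one at a time by Lemma~\ref{lem:soft} or Lemma~\ref{lem:elem}.
\end{proof}

\begin{definition}
A finite set $\C$ of formulae is \emph{closed} if it contains $H^\perp$ for every hypothesis $H$, the immediate subformulae of its elements, and $F_\alpha$ whenever it contains a defined $\alpha$.
\end{definition}

Every sequent is over a computable closed set: take the subformulae of its elements, of all the $H^\perp$ and of all the $F_\alpha$. Inspection of the rules gives the following.

\begin{corollary}\label{cor:sub}
If $\C$ is closed, every provable sequent over $\C$ has a cut-free proof made of sequents over $\C$.
\end{corollary}

\section{Multiset systems}\label{sec:multiset}
Both our positive and our negative results go through the following presentation of branching vector addition systems.

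\begin{definition}
A \emph{multiset system} $S$ consists of a finite set of \emph{letters} and a finite set of \emph{productions} $U_1,\dots,U_k\To U$, where $0\leq k\leq2$ and $U_1,\dots,U_k,U$ are multisets of letters. A set $\D$ of multisets of letters is \emph{stable} under such a production if
\[M_1+U_1\in\D,\ \dots,\ M_k+U_k\in\D\quad\mbox{imply}\quad M_1+\dots+M_k+U\in\D.\]
The \emph{derivable} multisets are the elements of the least set $\D(S)$ which is stable under all the productions.
\end{definition}

Thus ${\To}\,U$, which has no premise, derives exactly $U$, while $0\To U$ adds $U$ to any derivable multiset. A Petri net is a system with one production of the form ${\To}\,U$, giving the initial marking, and with $k=1$ in all the others.

Recall that \MELL\ consists of the common rules over the empty theory, of $(w)$ and $(c)$, of dereliction, which is $(m)$ with $n=1$, and of the promotion deriving $\vdash\wn\Gamma,\oc A$ from $\vdash\wn\Gamma,A$. It enjoys cut elimination \cite{Girard87}. We rely on the following result.

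\begin{theorem}[Bizi\`ere, Leroux and Sutre \cite{BLS26}]\label{th:bls}
Provability in \MELL\ is decidable.
\end{theorem}

\subsection{Derivability vs. provability}\label{subsec:enc}
We encode productions by formulae in the usual way \cite{LMSS92,dGGS04}. Following Lafont \cite{Lafont96}, we use phase semantics to show that the encoding is faithful. With Section~\ref{sec:undec} in view, we allow some letters to carry a paragraph.

In this subsection, each letter of $S$ is either an undefined atom or a formula $\pg x$, where $x$ is an atom which is itself a letter. The right-hand sides of the productions contain atoms only.

\begin{definition}\label{def:enc}\
\begin{enumerate}[(1)]
\item Let $\langle U\rangle$ be the $\parr$ of the elements of $U$ in some fixed order, with $\langle0\rangle=\bot$. The \emph{code} of $U_1,\dots,U_k\To U$ is
\[\langle U_1\rangle\otimes\dots\otimes\langle U_k\rangle\otimes\langle U\rangle^\perp.\]
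We denote by $R_1,\dots,R_m$ the codes of the productions of $S$.
\item The theory $\T_{hyp}$ has the hypotheses $R_1^\perp,\dots,R_m^\perp$ and no definition. The theory $\T_{def}$ has no hypothesis and, for a fresh atom $p$, the definition
\[p:=\wn R_1\parr(\dots\parr(\wn R_m\parr\wn p)\dots).\]
\item The \emph{control formulae} are $p$ and the subformulae of $F_p$ in which $\wn$ occurs.
\item A set $\D$ of multisets of letters is \emph{admissible} if it is stable under the productions of $S$, and $N\in\D$ implies $\pg N\in\D$ whenever $\pg N$ is a multiset of letters.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sim}
Let $R$ be the code of $U_1,\dots,U_k\To U$. From the sequents $\vdash\Gamma_i,U_i$ $(1\leq i\leq k)$ one can derive $\vdash\Gamma_1,\dots,\Gamma_k,U,R$ by the rules $(ax)$, $(1)$, $(\bot)$, $(\otimes)$ and $(\parr)$.
\end{lemma}
\begin{proof}
Derive $\vdash\Gamma_i,\langle U_i\rangle$ by $(\parr)$ or $(\bot)$, and $\vdash U,\langle U\rangle^\perp$ by $(ax)$, $(\otimes)$ or $(1)$. Then apply $(\otimes)$ $k$ times.
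\end{proof}

\begin{lemma}[Faithfulness]\label{lem:faith}
Let $\Theta$ be a multiset of control formulae and $M$ a multiset of letters. Suppose that $\vdash\Theta,M$ is provable in \MELL, or in one of the three light logics over $\T_{hyp}$, $\T_{def}$ or the empty theory. Then $M$ belongs to every admissible set.
\end{lemma}
\begin{proof}
Let $\D$ be admissible. For a set $X$ of multisets of letters, put $X^\perp=\{N\mid N+X\subseteq\D\}$. Call \emph{plain} the formulae built from letters and their negations by $\otimes$, $\parr$, $1$ and $\bot$. Treating all the letters as distinct atoms, interpret plain formulae by
\[\sem{x}=\{x\}^\perp,\quad\sem{\bot}=\D,\quad\sem{A\otimes B}=(\sem A+\sem B)^{\perp\perp},\quad\sem{A^\perp}=\sem A^\perp.\]
A sequent $A_1,\dots,A_n$ of plain formulae is \emph{valid} if $\sem{A_1}^\perp+\dots+\sem{A_n}^\perp\subseteq\D$. This is a phase model, so $(ax)$, $(1)$, $(\bot)$, $(\otimes)$ and $(\parr)$ preserve validity \cite{Girard87}. From $\D=\D^{\perp\perp}$ and $X^{\perp\perp}+Y^{\perp\perp}\subseteq(X+Y)^{\perp\perp}$ we get two facts.
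\begin{enumerate}[(i)]
\item A multiset of letters is valid if and only if it belongs to $\D$.
\item Deleting a code $R$ from a valid sequent leaves it valid. Indeed $\sem{\langle U\rangle}=\{U\}^\perp$, so stability gives
\[\sem R=(\{U_1\}^\perp+\dots+\{U_k\}^\perp+\{U\})^{\perp\perp}\subseteq\D,\]
that is, $0\in\sem R^\perp$.
\end{enumerate}

Take a cut-free proof of $\vdash\Theta,M$. Every formula in it is either plain or a control formula, and those beginning with $\pg$ are letters. Neither $\oc$ nor $p^\perp$ occurs in it. Hence it contains no promotion, and no instance of $(ax)$ on a control formula. We show by induction that the plain part of each of its sequents is valid.

This is clear for $(ax)$, $(1)$, $(\bot)$, $(\otimes)$, and for $(\parr)$ on plain formulae. The rules $(w)$, $(c)$, $(\mathit{def})$, and $(\parr)$ on control formulae do not change the plain part. The rules $(m)$ and $(hyp)$ can only delete codes from it, so (ii) applies. In an instance of $(\pg)$ with conclusion $\vdash\wn\Gamma,\pg N$, the multiset $\Gamma$ consists of codes and copies of $p$. By the induction hypothesis, (ii) and (i), we have $N\in\D$. Then $\pg N\in\D$ by admissibility, and $\pg N$ is valid.

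Therefore $M$ is valid, and $M\in\D$ by (i).
\end{proof}

\begin{corollary}\label{cor:equiv}
If all the letters of $S$ are atoms, the following are equivalent:
\begin{enumerate}[(i)]
\item $M\in\D(S)$;
\item $\vdash\wn R_1,\dots,\wn R_m,M$ is provable in \MELL;
\item the same sequent is provable in \SLL\ over the empty theory;
\item $\vdash M$ is provable over $\T_{hyp}$, in any one of the three light logics.
\end{enumerate}
In particular, derivability in multiset systems is decidable.
\end{corollary}
\begin{proof}
Assume (i). By induction and Lemma~\ref{lem:sim}, $\vdash\Theta,M$ is provable by the rules listed in that lemma, for some multiset $\Theta$ of codes. We obtain (ii) by dereliction, $(w)$ and $(c)$, (iii) by $(m)$, and (iv) by $(hyp)$. The converses follow from Lemma~\ref{lem:faith}, since $\D(S)$ is admissible. The letters of any system can be renamed to atoms, so Theorem~\ref{th:bls} gives the last claim.
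\end{proof}

\subsection{Derivability with unspecified multiplicities}
We also need to ask whether some multiset of a given shape is derivable.

\begin{lemma}\label{lem:query}
Given a multiset system $S$, a multiset $M$ and a set $J$ of letters, it is decidable whether $\D(S)$ meets $M+\Nat^J$.
\end{lemma}
\begin{proof}
Let $S'$ extend $S$ with a fresh letter $\#$, the production $M\To\#$, and the productions $\#+x\To\#$ for $x\in J$. If $\D(S)$ meets $M+\Nat^J$, then $\#\in\D(S')$.

Conversely, in any element of $\D(S')$ we can replace each occurrence of $\#$ by some element of $M+\Nat^J$ so as to obtain an element of $\D(S)$. This holds by induction on the derivation: the productions of $S$ do not mention $\#$, and the new ones only change which letters an occurrence of $\#$ stands for. So the question amounts to $\#\in\D(S')$, which is decidable by Corollary~\ref{cor:equiv}.
\end{proof}

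\section{Decidability}\label{sec:dec}
The aim of this section is the following theorem.

\begin{theorem}\label{th:dec}
Given a theory $\T$ and a sequent, it is decidable:
\begin{enumerate}[(i)]
\item whether the sequent is provable in \SLL\ over $\T$;
\item whether it is provable in \ELL\ over $\T$;
\item whether it is provable in \LLL\ over $\T$, provided $\pg$ does not occur in $\T$.
\end{enumerate}
\end{theorem}

We obtain it by describing all the provable sequents over a closed set at once. Fix a logic and a theory.

\begin{definition}
A multiset system $S$ \emph{represents} a closed set $\C$ if its letters include $\C$, and the elements of $\D(S)\cap\Nat^\C$ are exactly the provable sequents over $\C$.
\end{definition}

By Corollary~\ref{cor:equiv}, it is enough to compute such a system. Theorem~\ref{th:sat} does so when there is no paragraph, which gives (i) and (ii), and Theorem~\ref{th:strat} gives (iii).

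The cut-free rules other than the box rules translate directly.

\begin{definition}
The \emph{local productions} of $\C$ are the following ones, restricted to the instances in which all the formulae belong to $\C$:
\[{\To}\,A+A^\perp\qquad{\To}\,1\qquad 0\To\bot\qquad A,B\To A\otimes B\]
\[A+B\To A\parr B\qquad F_\alpha\To\alpha\qquad H^\perp\To0.\]
For each $\wn A\in\C$, in \ELL\ and \LLL\ we add $0\To\wn A$ and $\wn A+\wn A\To\wn A$. In \SLL\ we add instead a new letter $[A]$ and the productions
\[0\To[A]\qquad[A]+A\To[A]\qquad[A]\To\wn A.\]
\end{definition}

The letter $[A]$ collects the copies of $A$ on which $(m)$ is going to act. Every instance over $\C$ of a rule other than $(cut)$ and the box rules is thus simulated by local productions.

\subsection{Saturation}
In this subsection $\C$ is a closed set in which $\pg$ does not occur. Then an instance over $\C$ of a box rule has one of the forms
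\[\infer{\vdash\wn\Gamma,\oc A}{\vdash\Gamma,A}\qquad\qquad\infer{\vdash\wn\Gamma}{\vdash\Gamma}\]
where the second occurs in \LLL\ only. We call it a \emph{box} with \emph{context} $\Gamma$. Its \emph{head} is $A$ in the first case and $0$ in the second.

\begin{definition}
Let $\B$ be a finite set of provable sequents over $\C$.
\begin{enumerate}[(1)]
\item The system $S_\B$ consists of the local productions and of ${\To}\,\Lambda$ for $\Lambda\in\B$.
\item A box is \emph{covered} by $\B$ if its conclusion is $\Lambda+\wn\Theta$, for some $\Lambda\in\B$ and some $\Theta$.
\item A box is \emph{new} for $\B$ if it is not covered and its premise is in $\D(S_\B)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sound}
Every element of $\D(S_\B)\cap\Nat^\C$ is provable.
\end{lemma}
\begin{proof}
We show by induction that, if $\Delta+[A_1]+\dots+[A_t]$ is derivable with $\Delta$ over $\C$, then $\vdash\Delta,n_1A_1,\dots,n_tA_t$ is provable for some $n_1,\dots,n_t$. For $0\To[A]$, give the new letter the number $0$. For $[A]+A\To[A]$, increase its number by one. For $[A]\To\wn A$, apply $(m)$. The elements of $\B$ are provable by assumption. For each remaining production, apply the corresponding rule, leaving the $n_iA_i$ in its context.
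\end{proof}

\begin{lemma}\label{lem:compl}
If no box is new for $\B$, then $S_\B$ represents $\C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sound} and Corollary~\ref{cor:sub}, it suffices to show that the conclusion of a cut-free proof over $\C$ is derivable. We use induction on the proof, and only the case of a box needs attention. Its premise is derivable by the induction hypothesis, so the box is covered and its conclusion is $\Lambda+\wn\Theta$ with $\Lambda\in\B$. Now $\Lambda$ is derivable, and $\wn\Theta$ is added by the productions which simulate weakening.
\end{proof}

\begin{lemma}\label{lem:new}
One can decide whether some box is new for $\B$, and compute such a box if there is one.
\end{lemma}
\begin{proof}
Let $K\geq2$ be at least as large as every multiplicity in the elements of $\B$. The \emph{truncation} of $\Gamma$ is obtained by lowering to $K$ all the multiplicities above $K$. Whether a head and a multiset $\Gamma$ form a box depends only on the head and on the truncation of $\Gamma$; for rule $(\oc)$ of \LLL\ this uses $K\geq2$. By the choice of $K$, the same holds of whether the box is covered.

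There are finitely many pairs of a head $E$ and a truncation $\Gamma_0$, and we can list those which give uncovered boxes. For such a pair, the premises of the corresponding boxes form the set
\[E+\Gamma_0+\Nat^J,\qquad J=\{B\mid B\mbox{ has multiplicity $K$ in }\Gamma_0\}.\]
By Lemma~\ref{lem:query} we can decide whether $\D(S_\B)$ meets this set. If it does, a common element is found by enumerating the derivations.
\end{proof}

\begin{theorem}\label{th:sat}
In each of the three logics, for every closed set $\C$ without $\pg$, one can compute a system representing $\C$.
\end{theorem}
\begin{proof}
Start from $\B=\emptyset$. As long as some box is new for $\B$, compute one by Lemma~\ref{lem:new} and add its conclusion to $\B$. Its premise is provable by Lemma~\ref{lem:sound}, so $\B$ still consists of provable sequents. If the procedure stops, $S_\B$ represents $\C$ by Lemma~\ref{lem:compl}.

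Suppose that it does not stop. Then infinitely many of the chosen boxes have the same head. Let $\Gamma_1,\Gamma_2,\dots$ be their contexts, in the order of choice. Since $\C$ is finite, Dickson's lemma \cite{Dickson13} gives $i<j$ and $\Theta$ such that $\Gamma_j=\Gamma_i+\Theta$. So the $j$-th of these boxes was covered when it was chosen, a contradiction.
\end{proof}

\subsection{Paragraphs in the goal}
The argument above fails for rule $(\pg)$ in general, because $\pg\Delta$ cannot be added by weakening. However, when the theory contains no paragraph, the formulae that do contain one fall into finitely many strata, which we treat one at a time.

\begin{definition}
The \emph{height} $h(A)$ is the maximal number of modalities on a path from the root of $A$ to an occurrence of $\pg$, that occurrence included. It is $0$ if $\pg$ does not occur in $A$. Defined atoms are not unfolded.
\end{definition}

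\begin{theorem}\label{th:strat}
In \LLL\ over a theory without $\pg$, one can compute a system representing any given closed set $\C$.
\end{theorem}
\begin{proof}
We use induction on the maximal height $h$ of the elements of $\C$. The case $h=0$ is Theorem~\ref{th:sat}.

Let $h>0$ and $\C_0=\{A\in\C\mid h(A)<h\}$. This set is closed, since the $H^\perp$ and the $F_\alpha$ have height $0$. If $\oc B$, $\wn B$ or $\pg B$ belongs to $\C$, then $B\in\C_0$. So every instance over $\C$ of a box rule has its premise over $\C_0$. By induction we can compute a system $S_0$ representing $\C_0$.

The letters of the new system $S$ are the elements of $\C$, a fresh copy $x'$ of each letter $x$ of $S_0$, and two \emph{markers} $\In$ and $\Out$. Its productions are:
\begin{enumerate}[(a)]
\item $\In+U_1',\dots,\In+U_k'\To\In+U'$, for each production $U_1,\dots,U_k\To U$ of $S_0$;
\item $\In\To\Out$;
\item $\Out+B'\To\Out+\wn B$ if $\wn B\in\C$, and $\Out+B'\To\Out+\pg B$ if $\pg B\in\C$;
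\item $\Out+U_1,\dots,\Out+U_k\To\Out+U$, for each local production of $\C$;
\item ${\To}\,\Out+\wn\Gamma+\oc A$, for each instance over $\C$ of $(\oc)$ whose premise is provable;
\item $\Out\To0$.
\end{enumerate}
In \LLL\ rule $(\oc)$ has finitely many instances over $\C$. Their premises can be tested in $S_0$ by Corollary~\ref{cor:equiv}, so $S$ is computable.

Let $\Delta$ be a provable sequent over $\C$. We show that $\Out+\Delta$ is derivable, by induction on a cut-free proof; then $\Delta$ is derivable by (f). Rule $(\oc)$ is handled by (e), and the rules other than the box rules by (d). If the last rule is $(\pg)$, its premise $N$ belongs to $\D(S_0)$. We derive $\In+N'$ by (a) and $\Out+N'$ by (b), and we prefix each formula by (c).

For the converse, call a \emph{reading} of a sequent $N$ any sequent obtained by prefixing each of its elements with either $\wn$ or $\pg$. We claim that every derivable multiset has one of the following forms:
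\begin{enumerate}[(i)]
\item $\In+N'$, with $N\in\D(S_0)$;
\item $\Out+\Delta+N'$ or $\Delta+N'$, where $\Delta$ is over $\C$, $N$ is a multiset of letters of $S_0$, and, if $N$ is over $\C_0$, then $\vdash\Delta,\widetilde N$ is provable for every reading $\widetilde N$ of $N$.
\end{enumerate}
The proof is by induction on the derivation. Each premise contains at most one marker, so the production determines its form. The productions (a) preserve (i). For (b), if $N\in\D(S_0)$ is over $\C_0$ then it is provable, and $(\pg)$ proves all its readings. The case of (e) follows from $(\oc)$.

The productions (c), (d) and (f) never remove a letter $x'$ with $x\notin\C_0$. So, if the $N$ of the conclusion is over $\C_0$, the same holds in the premises. Then (c) merely fixes the reading of one formula, (f) changes nothing, and for (d) we apply the corresponding rule with the readings in its context. This proves the claim.

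A derivable multiset over $\C$ has form (ii) with $N=0$, so it is provable.
\end{proof}

This completes the proof of Theorem~\ref{th:dec}. None of its three problems is primitive recursive. Indeed, by Corollary~\ref{cor:equiv} each of them encodes reachability in Petri nets, which is {\sc Ackermann}-hard \cite{CO21,Leroux21}.

\section{Undecidability}\label{sec:undec}
The restriction in Theorem~\ref{th:dec}(iii) cannot be dropped, even if $\pg$ is applied to atoms only.

\begin{theorem}\label{th:undec}
Provability in \LLL\ is undecidable:
\begin{enumerate}[(i)]
\item over a fixed theory made of one definition and no hypothesis;
\item over a fixed theory without definitions, in which neither $\oc$ nor $\wn$ occurs.
\end{enumerate}
\end{theorem}

We simulate a machine with two counters $c_1,c_2$. Each state $q$, except the halting state $q_h$, has exactly one instruction, of one of two kinds:
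\begin{itemize}
\item increment $c$ and go to $q'$;
\item if $c>0$, decrement $c$ and go to $q'$, otherwise go to $q''$.
\end{itemize}
We identify a configuration with the multiset $q+n_1c_1+n_2c_2$. The machine \emph{accepts} $n$ if it leads from $I_n=q_0+nc_1$ to the configuration $q_h$, where both counters are empty. We fix a machine for which acceptance is undecidable \cite{Minsky67}.

\begin{definition}
Take as atoms the states, the counters, and a new atom $q^\circ$ for each state $q$ with an instruction of the second kind. The letters of the system $S$ are these atoms $x$ and the formulae $\pg x$. Its productions are:
\begin{itemize}
\item ${\To}\,q_h$;
\item $q'+c\To q$, for an instruction of the first kind;
\item for an instruction of the second kind, where $d$ is the counter other than $c$,
\[q'\To q+c\qquad q^\circ\To q\qquad q^\circ+\pg d\To q^\circ+d\qquad\pg q''\To q^\circ.\]
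\end{itemize}
Let $\T_{hyp}$ and $\T_{def}$ be the theories associated with $S$ by Definition~\ref{def:enc}.
\end{definition}

The productions run the machine backwards. Read from right to left, the last three put a paragraph on the copies of $d$ and on the state, but never on $c$. So rule $(\pg)$ can remove the paragraphs again only if $c$ is absent.

\begin{lemma}\label{lem:machine}
If the machine accepts $n$, then $I_n$ belongs to the least admissible set. If it does not, then some admissible set does not contain $\pg I_n$.
\end{lemma}
\begin{proof}
The least admissible set contains $q_h$, and we show that it contains the predecessors of all its configurations. For an increment or a decrement this takes one production. For a successful zero test, it contains in turn
\[q''+jd,\qquad\pg q''+j\pg d,\qquad q^\circ+j\pg d,\qquad q^\circ+jd,\qquad q+jd.\]

Suppose now that $n$ is not accepted. Let $\F$ consist of $\pg I_n$, of the configurations reachable from $I_n$, and of the multisets
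\[q^\circ+ec+id+j\pg d\qquad\mbox{and}\qquad\pg q''+ec+id+j\pg d,\]
where $q$ has an instruction of the second kind, with $c$, $d$ and $q''$ as above, and $q+ec+(i+j)d$ is reachable from $I_n$. We show that the complement of $\F$ is admissible.

It contains $q_h$, because $n$ is not accepted. For a production $U_1\To U$ we must check that $M+U\in\F$ implies $M+U_1\in\F$. If $U$ contains a state $q$, then $M+U$ is a reachable configuration, and $M+U_1$ is either its successor or a multiset of the first displayed form with $j=0$. If $U$ contains $q^\circ$, then $M+U$ has the first displayed form, and $M+U_1$ has one of the two forms with the same $e$ and the same $i+j$.

Finally, we must check that $\pg N\in\F$ implies $N\in\F$. Either $N=I_n$, or $\pg N$ has the second displayed form with $e=i=0$. In the latter case $q+jd$ is reachable, and $N=q''+jd$ is its successor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undec}]
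We show that the following are equivalent: the machine accepts $n$; the sequent $\vdash p,\pg I_n$ is provable over $\T_{def}$; the sequent $\vdash\pg I_n$ is provable over $\T_{hyp}$.

If either sequent is provable, then $\pg I_n$ belongs to every admissible set by Lemma~\ref{lem:faith}. So $n$ is accepted, by Lemma~\ref{lem:machine}.

Conversely, let $n$ be accepted, so that $I_n$ belongs to the least admissible set. Over $\T_{hyp}$, the provable multisets of letters form an admissible set, by Lemma~\ref{lem:sim}, $(hyp)$ and $(\pg)$. Hence $\vdash I_n$ and $\vdash\pg I_n$ are provable.

Over $\T_{def}$, let $\D$ be the set of the multisets $N$ of letters such that $\vdash\Theta,p,N$ is provable for some multiset $\Theta$ of codes. The atom $p$ can be added to any provable sequent by $(w)$, $(\parr)$ and $(\mathit{def})$, and the productions of $S$ have at most one premise. So $\D$ is stable by Lemma~\ref{lem:sim}. Moreover, for $N\in\D$ we have the derivation
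\[\infer[(\mathit{def})]{\vdash p,\pg N}{
\infer=[(w),(c),(\parr)]{\vdash F_p,\pg N}{
\infer[(\pg)]{\vdash\wn\Theta,\wn p,\pg N}{\vdash\Theta,p,N}}}\]
Hence $\D$ is admissible and contains $I_n$. The same derivation then proves $\vdash p,\pg I_n$.
\end{proof}

\section{Classical vs. intuitionistic systems}\label{sec:int}
Type systems are usually based on the intuitionistic versions of the three logics, with connectives $1$, $\otimes$, $\multimap$, $\oc$ and, for \LLL, $\pg$. The standard translation writes $A\multimap B$ as $A^\perp\parr B$ and $\Gamma\vdash A$ as $\vdash\Gamma^\perp,A$. Up to the order of the arguments of $\parr$, intuitionistic formulae become the \emph{outputs}
\[O::=a\mid1\mid O\otimes O\mid O^\perp\parr O\mid\oc O\mid\pg O,\]
whose negations are called \emph{inputs}.

Suppose that the hypotheses and the formulae $F_a$ are outputs. Then a cut-free proof of a translated sequent contains inputs and outputs only. Each of its sequents contains exactly one output, since this holds for $(ax)$ and $(1)$ and is preserved by the other rules. The proof is therefore the translation of an intuitionistic one. By Theorem~\ref{th:cut} the translation is faithful, so Theorem~\ref{th:dec} also decides intuitionistic provability.

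Theorem~\ref{th:undec} carries over as well. Replace $c_1$, $c_2$ and $p$ by negated atoms, which is a symmetry of the calculus. Every multiset in a production of Section~\ref{sec:undec} then contains exactly one output. So the codes and $F_p$ are inputs, and both theories and both goals are translations of intuitionistic ones.

\section{Conclusion}\label{sec:concl}
Fixpoints do not affect the complexity bounds of light logics, but they separate these logics as far as provability is concerned. The boundary is drawn by weakening. Soft promotion preserves the multiplicities in its context just as the paragraph rule does, yet its provable contexts form an upward closed set, which has a finite basis. The paragraph rule has no such property, and a theory that keeps supplying paragraphs can use it as a zero test.

The closest antecedent of our saturation is the elimination of full zero tests by Lazi\'c and Schmitz \cite{LazicSchmitz15}, where repeated reachability queries handle the promotion of \MELL. There the relevant promotions range over a finite set known in advance. Thanks to contraction, that method would also suit \ELL, but it does not suit \SLL. Computing the basis of an upward closed set by querying its complement is an idea of Valk and Jantzen \cite{ValkJantzen85}. On the negative side, Chaudhuri \cite{Chaudhuri15} obtained zero tests from promotion in a multiplicative logic with three subexponentials, two of which admit neither weakening nor contraction. Our encoding uses a single such modality for both counters, together with a fixpoint or with axioms.

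Theorem~\ref{th:dec} uses Theorem~\ref{th:bls} as a black box, and we give no complexity upper bound to match the {\sc Ackermann} lower bound. Theorem~\ref{th:undec} does not depend on Theorem~\ref{th:bls}.

\end{document}
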